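\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\title{Minimal Surfaces with Dihedral Symmetry,\\ Many Ends and Many Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct immersed minimal surfaces with catenoid ends and symmetry
$D_n\times\Z_2$ that have any even number of layers of ends, with arbitrary
angles and weights, and any genus $a(n-1)+bn$. This includes every genus
$g\ge (n-1)(n-2)$. In genus zero we realize every symmetric configuration of
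weight vectors that lie in the planes of symmetry and have distinct
directions, and we classify the symmetric conformal types with no bound on the
number of ends. The six families that Rossman listed as open problems all
exist.

The periods are killed simultaneously by minimizing the area of the conjugate
surface over all contours of a given type.
\end{abstract}

\section{Introduction}

The simplest minimal surfaces with catenoid ends and the symmetry of a regular
prism are the Jorge--Meeks $n$-oids \cite{JoMe}. Rossman \cite{Ro} added the
prismoids, which have two layers of $n$ ends and genus $0$ or $n-1$, and three
more families of genus zero. He also classified the genus-zero surfaces with
this symmetry and at most $2n+1$ ends. He asked whether six further families
exist, with a view to extending the classification to more ends.

Kato, Umehara and Yamada reduced the genus-zero problem to algebraic equations,
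which yield many symmetric examples \cite{Kat}, \cite{KUY1}. They also showed
that almost every balanced configuration of weight vectors is realized
\cite{KUY2}, but symmetric configurations form a null set. For coplanar weight
vectors there are the existence theorems of Cos\'{\i}n and Ros \cite{CoRo} in
genus zero and of Mazet \cite{Ma2} in genus one. Other examples of positive
genus are in \cite{BeRo} and \cite{KaMu}.

Here we allow arbitrarily many ends and arbitrarily many handles, with $n$ fixed
and the weight vectors prescribed. The number of periods is then unbounded, so
the intermediate value argument of \cite{Ro} is not enough.

In higher genus we construct the conjugate of a fundamental piece as a graph
whose boundary values have jumps. The domain is that of \cite{CoRo} and
\cite{Ma1}. The idea of producing handles from points where the conjugate
function vanishes comes from \cite{Ma2} and \cite{MaTr}. We choose the sizes
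and positions of the jumps by minimizing a renormalized area. An extra jump
always lowers this area, so no handle is lost. In genus zero we use the
equations of \cite{KUY1}. A positivity property of their coefficients lets us
solve them and also excludes branch points.

Fix $n\ge2$. Let $G=D_n\times\Z_2\subset O(3)$ be generated by the reflections
in $P_0=\{x_3=0\}$, in $P_1=\{x_2=0\}$, and in a vertical plane $P_2$ at angle
$\pi/n$ to $P_1$. Its $n+1$ planes of reflection are the {\em mirrors}, and
$\rho\in G$ is the rotation by $2\pi/n$ about the $x_3$-axis. In the theorems,
a {\em surface} is a connected, orientable, complete minimal immersion
$X:\bar M\setminus E\to\R^3$ of finite total curvature, without branch points,
all of whose ends are catenoid ends. It is {\em symmetric} if $G$ acts on it by
isometries with $X\circ\gamma=\gamma\circ X$. Its symmetry group is then exactly
$G$, unless the weight vectors have further symmetries.

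\begin{theorem}\label{T1}
{\sf (The layered prismoids)}
Let $\pi/2\ge\theta_1>\dots>\theta_r\ge0$, with $\theta_1>0$ and
$\theta_r<\pi/2$, and let $w_1,\dots,w_r>0$. Let $a,b\ge0$ be integers, with
$a\le1$ if $\theta_1=\pi/2$, and $b=0$ if $\theta_r=0$. Then there is a
symmetric surface with these properties:
\begin{enumerate}
\item Its genus is $a(n-1)+bn$.
\item Its weight vectors are the elements of the $G$-orbits of the vectors
$w_j(\cos\theta_j,0,\sin\theta_j)$, each occurring once.
\item The rotation $\rho$ fixes exactly $2a+2$ points of $\bar M$, and its
nontrivial powers fix no others.
\end{enumerate}
\end{theorem}

Theorems 1.1 and 1.2 of \cite{Ro} are the cases $r=1$, $b=0$, $a\in\{0,1\}$.
The angle $\pi/2$ gives two vertical ends, and the angle $0$ gives a horizontal
layer. When neither occurs there is no restriction on $a$ and $b$, and the list
of genera is optimal in the following sense. Call a symmetric surface
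{\em axial} if $\rho$ has a fixed point in $\bar M$ and its nontrivial powers
have no other fixed points.

\begin{theorem}\label{T2}
{\sf (The genera of the prismoids)}
Let $\pi/2>\theta_1>\dots>\theta_r>0$ and $w_1,\dots,w_r>0$. An axial symmetric
surface of genus $g$ with the weight vectors of Theorem \ref{T1} exists if and
only if $g=a(n-1)+bn$ for some integers $a,b\ge0$. In particular, it exists for
all $g\ge(n-1)(n-2)$.
\end{theorem}

If $n$ is an odd prime and the surface is not axial, then $\rho$ acts freely and
$g\equiv1\pmod n$. So for prime $n$ the possible genera of all symmetric
surfaces with these ends are determined, apart from the $n-2$ values $1+nh$,
$0\le h\le n-3$.

\begin{theorem}\label{T3}
{\sf (The genus-zero surfaces with ends in the mirrors)}
Let $\mathcal F$ be a nonempty finite $G$-invariant set of nonzero vectors.
Suppose that each lies in a mirror and that no two have the same direction.
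Then there is a symmetric surface of genus zero whose weight vectors are the
elements of $\mathcal F$, each occurring once.
\end{theorem}

This contains Theorems 1.1, 1.3, 1.4 and 1.5 of \cite{Ro}, without the
restriction $w\ge c(n)$ made in Theorem 1.3 there. It gives all the genus-zero
surfaces in Problems 1--6 of \cite[Section 5]{Ro}, with arbitrary angles and
weights. Theorem \ref{T1} gives the surfaces of higher genus in those problems.
The coplanar case of Theorem \ref{T3} follows from \cite{CoRo}, and cases with
few orbits can be worked out directly from \cite{Kat} and \cite{KUY1}. We claim
no novelty for these.

The mirrors cut $S^2$ into $4n$ congruent triangles. Let $\Delta$ be one of
them.

\begin{theorem}\label{T4}
{\sf (Classification)}
A punctured sphere with an action of $G$ underlies a symmetric surface if and
only if it is equivariantly conformal to $S^2\setminus E$, where $G\subset O(3)$
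acts in the standard way and $E$ is a nonempty finite invariant set.
\end{theorem}

Thus in genus zero there is at most one orbit of ends for each corner of
$\Delta$, and these orbits have $2$, $n$ and $n$ ends. There may be any number
of orbits of $2n$ ends on each side, and any number of orbits of $4n$ ends.
Every nonempty combination occurs. For at most $2n+1$ ends this gives the
arrangements in \cite[Theorem 1.6]{Ro}.

Theorem \ref{T4} classifies conformal types, not congruence classes. We do not
prescribe the weight vectors of the orbits of $4n$ ends. Section 5 states what
remains open.

\section{Preliminaries}

\subsection{The conjugate surface construction}

Let $X$ and $Y$ be conjugate minimal immersions of a simply connected domain.
We use two classical facts. A straight line on $Y$ corresponds to a curve along
which $X$ meets orthogonally a plane perpendicular to that line, and $X$ extends
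by reflection in this plane. The integral of the conormal of either surface
along an arc is the displacement of the other surface along that arc, up to a
sign fixed by the orientations.

For a function $u(x,y)$ put $W_u=\sqrt{1+|\nabla u|^2}$ and $T_u=\nabla u/W_u$.
A {\em solution} is a function with $\operatorname{div}T_u=0$. On a simply
connected domain it has a {\em conjugate function} $\Psi_u$, defined by
\[ d\Psi_u=(u_y\,dx-u_x\,dy)/W_u . \]
We have $|\nabla\Psi_u|<1$, and $\Psi_u+iu$ is holomorphic on the graph of $u$.
Thus $\Psi_u$ is the third coordinate of a conjugate surface.

\subsection{Weights}

The {\em weight vector} of an end is the integral, over a loop around it, of the
unit conormal pointing toward it. If $X$ is single valued near a puncture, and
$\partial X$ has there a double pole with nonzero residue, then the puncture is
a catenoid end.

In genus zero we use spinors, as in \cite{KuSc}. Identify $S^2$ with
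$\C\cup\{\infty\}$ by stereographic projection from the north pole, and take
$\Delta=\{|z|\le1,\ 0\le\arg z\le\pi/n\}$. A nonzero $\alpha\in\C^2$
{\em represents} the point $\alpha_2/\alpha_1$. Put
\[ [\alpha,\beta]=\alpha_2\beta_1-\alpha_1\beta_2,\qquad
\langle\alpha,\beta\rangle=\bar\alpha_1\beta_1+\bar\alpha_2\beta_2,\qquad
J\alpha=(\bar\alpha_2,-\bar\alpha_1). \]
Let unit vectors $\hat q_1,\dots,\hat q_N$ represent distinct points
$q_1,\dots,q_N$, and let $U_1,\dots,U_N\in\C^2$. Define
\begin{equation}\label{psi}
\psi(\alpha)=\sum_k\frac{U_k}{[\alpha,\hat q_k]},\qquad
C_j=\sum_{k\ne j}\frac{U_k}{[\hat q_j,\hat q_k]},
\end{equation}
and, writing $\psi(1,z)=(\psi_1,\psi_2)$,
\[ X=-\frac1{4\pi}\operatorname{Re}\int
\bigl(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\bigr)\,dz . \]
Multiplying a pair $(\hat q_j,U_j)$ by a unit scalar does not change $\psi$.
Applying one element of $SU(2)$ to all the $U_j$ rotates $X$. Each
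$\gamma\in O(3)$ is induced by an element of $SU(2)$, possibly composed with
complex conjugation. Applying this lift to all the pairs replaces $X$ by
$\gamma\circ X\circ\gamma^{-1}$, up to a translation.

Suppose $f$ is rational and finite at the poles of $\psi$, and $f\psi$ has no
new poles. Then $f\psi$ again has the form (\ref{psi}). Rotate so that the
$q_j$ are finite, and take $\hat q_j=(1,q_j)/\sqrt{1+|q_j|^2}$. Comparing
Laurent expansions, the data of $f\psi$ are
\begin{equation}\label{mult}
U_j'=f(q_j)U_j,\qquad C_j'=f(q_j)C_j+(1+|q_j|^2)f'(q_j)U_j .
\end{equation}

\subsection{Known results}

The first result is a form of \cite[Theorem 2.4]{KUY1}.

\begin{theorem}\label{KUY}
Suppose that $\psi$ has no zero, and that $\langle U_j,C_j\rangle=0$ and
$[U_j,C_j]=w_j>0$ for all $j$. Then $X$ is a surface of genus zero with ends at
the $q_j$. Its weight vector at $q_j$ is $w_j\nu_j$, where $U_j$ represents
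$\nu_j\in S^2$.
\end{theorem}

Indeed, $C_j$ is a positive multiple of $JU_j$, and the residue of the integrand
at $q_j$ is the real vector $2w_j\nu_j$. The next two results are
\cite[Lemma 4]{JeSe} and a special case of the boundary regularity theorem of
\cite{HaSi}.

\begin{lemma}\label{JS}
If a solution $u$ tends to $\pm\infty$ on a straight boundary segment, then the
outward flux of $T_u$ through any subsegment is $\pm$ its length.
\end{lemma}

\begin{theorem}\label{HS}
Let $\Sigma$ be an area-minimizing locally rectifiable $2$-current of
multiplicity one in $\R^3$. Suppose that near a point $p$ its boundary is a
straight line through $p$, taken once. Then near $p$ its support is a smooth
embedded surface bounded by this line.
\end{theorem}

We also use Hopf's boundary lemma, and the fact that the Gauss map of a
genus-zero surface with $N$ ends has degree $N-1$ \cite{JoMe}.

\subsection{Lemmas}

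The first lemma is the main tool for Theorem \ref{T3}. Let $\nu_1,\dots,\nu_N$
be a $G$-invariant set of distinct points on the mirror circles. A
{\em placement} is a family $q_j=H(\nu_j)$, where $H$ is an equivariant
homeomorphism of the union of these circles that maps each side of $\Delta$ to
itself. So corners stay fixed, and the points on a side keep their order.
Choose unit representatives with $\langle\hat q_j,\hat\nu_j\rangle>0$. For
$j\ne k$, and for an orbit $\cO$ of indices, put
\[ A_{jk}=\frac{\langle\hat\nu_j,\hat\nu_k\rangle}{[\hat q_j,\hat q_k]},\qquad
B_{jk}=\frac{[\hat\nu_j,\hat\nu_k]}{[\hat q_j,\hat q_k]},\qquad
B_{j\cO}=\sum_{k\in\cO,\ k\ne j}B_{jk}. \]
Write $q,p,q',p'$ for the complex coordinates of $q_j,\nu_j,q_k,\nu_k$. If
$q,p\ge0$, and $q',p'$ lie on one ray from $0$, then
\begin{equation}\label{AB}
A_{jk}=\kappa\,\frac{1+pp'}{q-q'},\qquad B_{jk}=\kappa\,\frac{p-p'}{q-q'} .
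\end{equation}
Here $\hat q_j$ is taken real, and $\kappa>0$ depends only on the moduli of the
four numbers. We shall sum over rotations by means of
\begin{equation}\label{sum}
\sum_{\omega^m=1}\frac{c+c'\omega}{q-\omega q'}
=m\,\frac{c\,q^{m-1}+c'q'^{\,m-1}}{q^m-q'^{\,m}} .
\end{equation}

\begin{lemma}\label{pos}
Every $B_{j\cO}$ is positive. If $j\in\cO$, then $B_{j\cO}$ has a positive lower
bound independent of the placement.
\end{lemma}

\begin{proof}
The numbers $B_{jk}=B_{kj}$ do not depend on the representatives. They are
preserved by rotations and conjugated by reflections. Since $j$ is fixed by a
reflection, $B_{j\cO}$ is real and depends only on the orbit of $j$. Its sign is
unchanged when the two orbits are exchanged.

On the equator write $q_k=e^{i\alpha_k}$ and $\nu_k=e^{i\beta_k}$, with
$|\alpha_k-\beta_k|<\pi/n$. Represent $e^{i\alpha}$ by
$(e^{-i\alpha/2},e^{i\alpha/2})/\sqrt2$. If both orbits are on the equator, then
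\[ B_{jk}=\sin\tfrac12(\beta_j-\beta_k)\big/\sin\tfrac12(\alpha_j-\alpha_k)>0, \]
because the cyclic orders agree.

Otherwise we may assume $q,p\in[0,1)$, exchanging the two orbits or the two
meridian sides of $\Delta$ if necessary. The points $0$ and $\infty$ give
positive terms. The images of $q_j\neq0$ under the powers of $\rho$ give the
terms $\kappa p/q>0$. Any other $\rho$-orbit on the meridians contributes
\begin{equation}\label{orb}
\kappa n\,\frac{pq^{n-1}-p'q'^{\,n-1}}{q^n-q'^{\,n}} .
\end{equation}
If $\arg q'=0$, this is positive because the order is preserved. If
$\arg q'=\pi/n$, it is positive because $q'^{\,n}$ and $p'q'^{\,n-1}$ are
negative.

It remains to treat $q'=e^{i\alpha}$ and $p'=e^{i\beta}$ with
$\alpha,\beta\in(0,\pi/n)$. Put $\delta=(\beta-\alpha)/2$. The $\rho$-orbit of
$k$ contributes $e^{-i\delta}$ times (\ref{orb}), and its mirror image
contributes the conjugate. With $x=pq^{n-1}$ and $y=q^n$, the total is a
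positive multiple of
\[ (1+xy)\cos\delta-(x+y)\cos(n\alpha+\delta). \]
Since $|\delta|<n\alpha+\delta<\pi$, this is at least
$(1-x)(1-y)\cos\delta>0$.

Finally let $j\in\cO$. Take $\nu_k=\rho\nu_j$, or $\nu_k=-\nu_j$ if $\nu_j$ is
vertical. The argument shows that $B_{j\cO}\ge|B_{jk}|$. In terms of distances
in $\R^3$, $|B_{jk}|=|\nu_j-\nu_k|/|q_j-q_k|\ge|\nu_j-\nu_k|/2$.
\end{proof}

The other two lemmas serve the classification.

\begin{lemma}\label{eig}
Let $E\subset S^2$ be finite, with at least two points. There is a surface $X$
on $S^2\setminus E$ such that every $\gamma\in O(3)$ preserving $E$ satisfies
$X\circ\gamma=\gamma'\circ X$ for some isometry $\gamma'$ of $\R^3$.
\end{lemma}

\begin{proof}
Let $E=\{q_1,\dots,q_N\}$. Let $K$ be the skew-symmetric matrix with
off-diagonal entries $1/[\hat q_j,\hat q_k]$, and let $\lambda$ be its operator
norm. Let $\mathcal U$ be the real vector space of families $(U_j)$ with
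$C_j=\lambda JU_j$ for all $j$. Choose $x\ne0$ with $K^*Kx=\lambda^2x$, and put
$y=\overline{Kx}/\lambda$. Then $Kx=\lambda\bar y$ and $Ky=-\lambda\bar x$. So
$U_j=(x_j,y_j)$ defines a nonzero element of $\mathcal U$.

Take any nonzero element of $\mathcal U$, and suppose that $\psi(z_0)=0$. We may
assume $z_0$ and the $q_j$ finite. Apply (\ref{mult}) with $f=1/(z-z_0)$, at the
indices with $U_j\ne0$. Since $C_j\perp U_j$ and $f'(q_j)\neq0$, we get
$|C_j'|>\lambda|U_j'|$ at all these indices. This contradicts $\|K\|=\lambda$.
So $\psi$ has no zero. Also no $U_j$ vanishes, since that would give
$\psi(\hat q_j)=C_j=0$. Hence Theorem \ref{KUY} applies.

Evaluation of $\psi$ at a point outside $E$ is now an injective map
$\mathcal U\to\C^2$, and it commutes with $SU(2)$. So two elements of
$\mathcal U$ with the same $\sum|U_j|^2$ differ by an element of $SU(2)$. The
lift of $\gamma$ preserves $\mathcal U$ and this sum, which proves the last
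assertion.
\end{proof}

\begin{lemma}\label{refl}
Let $X$ be a surface on $S^2\setminus E$. Consider elements $\gamma\in O(3)$ and
isometries $\gamma'$ of $\R^3$ with $X\circ\gamma=\gamma'\circ X$. Then $\gamma$
is a reflection in a plane if and only if $\gamma'$ is. Corresponding pairs of
planes make the same angle.
\end{lemma}

\begin{proof}
At a fixed point of $\gamma$, the differential of $\gamma$ is identified by a
similarity with the action of $\gamma'$ on the tangent plane. At an end the same
holds with the limiting tangent plane.

If $\gamma$ is a reflection, then $\gamma'$ is therefore a reflection or a
half-turn. In the second case the fixed circle of $\gamma$, minus the ends,
would be immersed in a line. This is impossible, because a closed curve cannot
be so immersed and a catenoid end contains no ray.

If $\gamma'$ is a reflection, then $\gamma$ is an involution. It is not a
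half-turn, since $\gamma'$ acts as $-1$ on no plane. Suppose it is the antipodal
map. Then the number of ends is even, so the Gauss map $\mathbf n$ has odd
degree. But $\mathbf n(-p)$ is the mirror image of $\mathbf n(p)$. So a regular
value on the mirror circle has an even number of preimages, a contradiction.

For the angles, apply the first paragraph at a common fixed point of the two
reflections.
\end{proof}

\section{Previously known minimal surfaces}

The coplanar surfaces of Cos\'{\i}n and Ros will serve as barriers. The following
is the convex case of their theorem \cite{CoRo}; see also
\cite[Sections 4 and 5]{Ma1}. The two sides of a half-strip are called first
and second in counterclockwise order around the polygon.

\begin{theorem}\label{CR}
{\sf (The coplanar surfaces)}
Attach an outward perpendicular half-strip to each edge of a convex polygon, and
call the resulting domain $\Omega'$. There is a solution $u_*$ on $\Omega'$
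equal to $-\infty$ on the first side and $+\infty$ on the second side of each
half-strip. Its graph is bounded by the vertical lines over the vertices. It is
conjugate to the half of a genus-zero surface cut off by a horizontal plane of
symmetry, with one horizontal catenoid end for each half-strip.
\end{theorem}

In a half-strip of width $L$, let $\xi$ be the distance from its base and $\eta$
the distance from its first side. At the corresponding end, in polar coordinates
$(\varrho,\phi)$ on a conformal half-disk, the expansion of a catenoid end gives
\begin{equation}\label{hel}
\xi=\frac{c\sin\phi}{\varrho}+O(\varrho\sin\phi),\quad
\eta=\frac{L\phi}{\pi}+O(\varrho\sin\phi),\quad
u_*=-\frac{c\cos\phi}{\varrho}+O(1),
\end{equation}
with $c>0$.

We now define the domain for Theorem \ref{T1}. Put $s=\cot(\pi/n)$ and
$l_j=w_j/2$, except that $l_1=w_1/(2n)$ if $\theta_1=\pi/2$, and $l_r=w_r/4$ if
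$\theta_r=0$. Define points by
\[ V_0=(x_0,0),\qquad V_j=V_{j-1}+l_j(-\cos\theta_j,\sin\theta_j),\qquad
V_r=(0,y_0). \]
This determines $x_0,y_0>0$. With the origin $O$, these points span a convex
polygon $\cP$. Attach an outward half-strip to each edge $V_{j-1}V_j$, and let
$\Omega$ be the interior of the union. It lies in the quadrant $x,y>0$.

The boundary of $\Omega$ contains two {\em legs} $\Gamma_x$ and $\Gamma_y$ on
the coordinate axes. The leg $\Gamma_x$ is the segment $OV_0$ if
$\theta_1<\pi/2$, and the whole half-axis otherwise. The leg $\Gamma_y$ is
$OV_r$ if $\theta_r>0$, and the whole half-axis otherwise. The outer endpoint of
a finite leg is a {\em tip}. Let $\Gamma$ be the union of the legs without the
tips, oriented down the $y$-axis and then along the $x$-axis. The remaining
sides of the half-strips are the {\em walls}, and their initial points are the
{\em vertices}.

Call a bounded set $Z\subset\Omega$ {\em tame} if its closure meets the closed
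walls at most in the tips, and $Z\subset[0,x_0]\times[0,y_0]$ near the tips.

\begin{lemma}\label{bar}
There is a solution $u_*$ on a neighborhood of $\Omega\cup\Gamma$, equal to
$-\infty$ on the first walls and $+\infty$ on the second walls, such that
$u_*-sx$ is bounded on $\Gamma$ and $u_*$ is bounded on every tame set.
\end{lemma}

\begin{proof}
If $\theta_1=\pi/2$, prolong the edge $V_0V_1$ backward to $n$ times its length.
If $\theta_r=0$, prolong $V_{r-1}V_r$ forward to twice its length. Apply Theorem
\ref{CR} to the convex hull of the resulting chain and a distant point
$(-R,-R)$. Then $\Omega\cup\Gamma\subset\Omega'$.

By (\ref{hel}), $u_*=-\xi\cot(\pi\eta/L)+O(1)$ on each line of constant
$\eta\in(0,L)$. An infinite leg $\Gamma_x$ has $\eta/L=(n-1)/n$, and an infinite
leg $\Gamma_y$ has $\eta/L=1/2$. So $u_*-sx$ is bounded on them. Again by
(\ref{hel}), a sequence tending to a vertex with $|u_*|\to\infty$ must approach
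it tangentially to the sides of the half-strips. This gives the bounds near the
tips.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1} {\sf (layered prismoids)}]
Call a function $v$ on $\Omega$ {\em admissible} if:
\begin{enumerate}
\item $v-u_*$ is bounded;
\item $v$ is locally Lipschitz on $\Omega\cup\Gamma$, apart from finitely many
points of $\Gamma$;
\item $v-sx$ is a step function on $\Gamma$.
\end{enumerate}
If this step function drops by $\ell_i\in\R$ at the points $q_i$, put
$\mu_v=\sum\ell_i\delta_{q_i}$.

\medskip\noindent{\em Step 1: The graphs.}
Let $\varphi$ be a step function on $\Gamma$. Perron's method between $u_*-c$
and $u_*+c$, for large $c$, gives a solution $u$ with $u-u_*$ bounded. Since
$\Omega$ is locally convex along $\Gamma$, local barriers show that
$u=sx+\varphi$ at the points of continuity of $\varphi$. The solution is bounded
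on tame sets. So its graph $\Sigma$ has finite area over them, as one sees by
multiplying the equation by $u$ and integrating.

Write $\Psi=\Psi_u$. By Lemma \ref{JS}, $\Psi-\xi$ is constant on each wall. In
a half-strip, $\Psi-\xi$ decreases in $\xi$, and at distance $d$ from a wall it
differs by at most $d$ from its value on that wall. Hence, on the half-line at
distance $d$ from a wall,
\begin{equation}\label{L2}
\int_0^\infty|\nabla(\Psi-\xi)|^2d\xi\le2\int_0^\infty(1-\Psi_\xi)\,d\xi\le4d .
\end{equation}
So $\Psi-\xi$ has finite Dirichlet integral in the half-strip, and its limit as
$\xi\to\infty$ does not depend on $\eta$. Therefore $\Psi$ has the same value at
all vertices, and we normalize it to be $0$. In each half-strip we then have
\begin{equation}\label{str}
\Psi=\xi\ \hbox{on the walls},\qquad \Psi\ge\xi,\qquad
\Psi-\xi\to0\ \hbox{uniformly as }\xi\to\infty .
\end{equation}
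Extend $\Psi$ by $\dist(\cdot,\cP)$ to the rest of the quadrant, and then by
even reflection. The extension is $1$-Lipschitz on $\R^2$.

The unit vector field $(\Psi_y,-\Psi_x,\sqrt{1-|\nabla\Psi|^2})$ on $\R^3$ is
weakly divergence free. It is smooth near $\Sigma$, where it is the upward
normal. By the divergence theorem $\Sigma$ has locally finite area, and
mollifying the field shows that $\Sigma$ minimizes area. As a current, $\Sigma$
is the boundary of the region below it, minus the parts in
$\partial\Omega\times\R$. So its boundary is the following contour $\mathcal C$,
taken once:
\begin{itemize}
\item the edges over $\Gamma_x$, with direction $e_x=(1,0,s)$, and the edges
over $\Gamma_y$, with direction $e_y=(0,1,0)$;
\item a vertical segment over each jump, a vertical half-line over each tip, and
a vertical line over every other vertex.
\end{itemize}
The closure of $\Sigma$ is $\Sigma\cup\mathcal C$. Indeed, any other limit point
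would be an interior, hence regular, point lying in one of the planes $x=0$,
$y=0$. This contradicts the maximum principle.

By Theorem \ref{HS}, $\Sigma$ is smooth up to the open edges of $\mathcal C$.
Hopf's lemma for the positive harmonic functions $x$ and $y$ shows that the
tangent plane is not vertical along the edges over the legs. So $u$ is smooth up
to $\Gamma$ away from $O$ and the jumps, and $u$ is admissible. If there is no
jump at $O$, Schwarz reflection across $\Gamma_y$ gives a solution on a
half-disk with boundary values $sx+\hbox{const}$ on the diameter. In that case
$u$ is smooth at $O$ too. From now on, solutions are those just constructed.

Let $\Gamma_0$ be the union of $O$ and the closed finite legs. We shall need two
facts:
\begin{itemize}
\item[(a)] If $K\subset\Gamma_0$ is compact and contains no tip, then
$\{\Psi>\dist(\cdot,K)-\epsilon\}$ is tame for small $\epsilon>0$.
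\item[(b)] The set $\{\Psi>\dist(\cdot,\Gamma_0)\}$ is tame.
\end{itemize}
For (a), $K$ lies at positive distance from each line $V_{j-1}V_j$, on its inner
side. So $\dist(\cdot,K)-\xi$ has a positive lower bound in each closed
half-strip, and (\ref{str}) applies. For (b) it remains to consider points
$q\in\Gamma_0$ near a tip, say near $V_0$. If $p$ has $x\ge x_0$, then
$\Psi(p)\le|p-V_0|\le|p-q|$. The half-plane $x\ge x_0$ contains the wall at
$V_0$ and all but a bounded part of the first half-strip. On the second wall of
that half-strip, $\Psi(p)<|p-V_0|$. The other half-strips are treated as in (a).
This proves (b).

\medskip\noindent{\em Step 2: The renormalized area.}
Let $u$ and $v$ be admissible. Let $\Theta$ be either the difference of two
normalized conjugate functions, or a Lipschitz function that vanishes outside a
tame set. We claim that, for suitable cutoff functions $0\le\chi_k\le1$ tending
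to $1$ on $\Omega$,
\begin{equation}\label{stokes}
\lim_{k\to\infty}\int_\Omega\chi_k\,d\Theta\wedge d(v-u)=-(\mu_v-\mu_u)(\Theta).
\end{equation}
Let $\chi_k$ fall to $0$ as $\xi$ goes from $k$ to $2k$. Let it also fall to $0$
as the distance to the walls, or to the exceptional points of $\Gamma$, goes
from $2k^{-2}$ to $k^{-2}$. Apply Stokes' theorem to $\chi_k(v-u)\,d\Theta$. The
term containing $d\chi_k$ is $O(k^{-1/2})$, by (\ref{L2}), the Cauchy--Schwarz
inequality and the boundedness of $v-u$. The boundary term is
$-\int_\Gamma\chi_k(v-u)\,d\Theta$. Since $\Theta$ tends to $0$ at both ends of
$\Gamma$, integration by parts along $\Gamma$ gives (\ref{stokes}).

For a solution $u$ put
\[ \cB_u(v)=W_v-W_u-T_u\cdot\nabla(v-u)\ge0 . \]
Let $u_0$ be a solution with $\varphi=0$, with conjugate function $\Psi_0$.
Define the convex functional
\[ \cA(v)=\int_\Omega\cB_{u_0}(v)-\mu_v(\Psi_0)\ \in(-\infty,+\infty]. \]
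For any solution $u$ we have the pointwise identity
\[ \bigl(\cB_{u_0}(v)-\cB_{u_0}(u)-\cB_u(v)\bigr)\,dx\wedge dy
=d(\Psi_u-\Psi_0)\wedge d(v-u). \]
With $v=u_0$, this and (\ref{stokes}) show that $\cA(u)$ is finite. For general
$v$ they give
\begin{equation}\label{id}
\cA(v)-\cA(u)=\int_\Omega\cB_u(v)-(\mu_v-\mu_u)(\Psi_u).
\end{equation}
In particular, $u$ minimizes $\cA$ among the functions with $\mu_v=\mu_u$. We
draw three further consequences.

First, suppose that $v=u$ outside a small disk $D$ centered on $\Gamma$, and
that $v$ has finite area over $D\cap\Omega$. Apply (\ref{stokes}) with $\Theta$
equal to $\Psi_u$ on $D$. This gives
\begin{equation}\label{loc}
\cA(v)-\cA(u)=\int_{D\cap\Omega}(W_v-W_u).
\end{equation}

Second, let $\Xi$ be $1$-Lipschitz and equal to $\Psi_u$ outside a tame set $Z$.
The field $T=(-\Xi_y,\Xi_x)$ satisfies $W_v\ge T\cdot\nabla v$. So
$\cB_u(v)\ge(T-T_u)\cdot\nabla(v-u)-2W_u\mathbf 1_Z$ almost everywhere. By
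(\ref{stokes}) with $\Theta=\Xi-\Psi_u$,
\begin{equation}\label{low}
\cA(v)-\cA(u)\ge-(\mu_v-\mu_u)(\Xi)-2\int_ZW_u .
\end{equation}

Third, let $q\in\Gamma$. Let $h$ be a smooth function of the polar angle about
$q$ that increases from $0$ to $1$. Let it vary only on a short interval in
$(0,\pi/2)$ that avoids the directions of the half-strips. Then
$\nabla h\in L^1(\Omega)$, and on $\Gamma$ we have $h=1$ before $q$ and $h=0$
after $q$. By (\ref{id}) and dominated convergence,
\begin{equation}\label{der}
\cA(u+th)-\cA(u)=-t\,\Psi_u(q)+o(t).
\end{equation}

\medskip\noindent{\em Step 3: The sizes of the jumps.}
For a finite set $Q\subset\Gamma_0$, let $F(Q)$ be the infimum of $\cA(v)$ over
the admissible $v$ with $\mu_v$ supported in $Q$. Tips in $Q$ have no effect.

\smallskip
Claim 1: The infimum is attained by a solution $u_Q$. Its conjugate function
vanishes on $Q$ and is positive on $(\Omega\cup\Gamma)\setminus Q$. It has a
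positive drop at each point of $Q\cap\Gamma$.
\smallskip

Suppose first that $u$ is a solution with jumps only in $Q$, and that $\Psi=0$
on $Q$. By (\ref{str}), $\Psi$ attains its minimum on $\bar\Omega$. It is
harmonic on $\Sigma$, so the minimum is not in $\Omega$. Away from the jumps,
$\Psi_y=-s/W_u\le0$ on $\Gamma_x$ and $\Psi_x=0$ on $\Gamma_y$. By Hopf's lemma
the minimum is not at such a point either; at $O$ we use the reflected solution.
Hence the minimum is $0$, $\Psi$ is positive on
$(\Omega\cup\Gamma)\setminus Q$, and each point of $Q\cap\Gamma$ is a true jump.
The holomorphic function $\Psi+iu$ maps $\Sigma$ into the right half-plane and
the vertical edges into the imaginary axis. So every vertical edge is traversed
downward, and the drops are positive. Taking $Q=\emptyset$ shows that
$\Psi_0>0$ on $\Gamma$.

Now let $Q\cap\Gamma=\{q_i\}$. The minimum of $\cA$ for given drops $\ell_i$ is
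a finite convex function of the $\ell_i$, hence continuous. For small
$\epsilon>0$ and any signs $\sigma_i=\pm1$, put
\[ \Xi(p)=\min\Bigl(\Psi_0(p),\ \min_i\bigl(|p-q_i|-\sigma_i\epsilon\bigr)\Bigr). \]
Then $\Xi(q_i)=-\sigma_i\epsilon$. By (a) we may use (\ref{low}) with $u=u_0$,
and we get $\cA(v)\ge\epsilon\sum|\ell_i|-\hbox{const}$. So the infimum is
attained by a solution. By (\ref{der}) its conjugate function vanishes on $Q$.
This proves Claim 1.

Claim 1 and (\ref{der}) also give
\begin{equation}\label{strict}
F(Q\cup\{q\})<F(Q)\qquad\hbox{for }q\in(\Gamma_0\cap\Gamma)\setminus Q .
\end{equation}

\medskip\noindent{\em Step 4: The corners and the ends.}
Let $u=u_Q$, and parametrize $\Sigma$ conformally by $Y=(x,y,u)$ on the unit
disk. This is possible because $\Sigma$ is simply connected and carries a
nonconstant positive harmonic function. By Schwarz reflection, the open edges of
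$\mathcal C$ correspond to disjoint open arcs of the circle. Since $(x,y)$ is a
homeomorphism onto $\Omega$, the arcs occur in the same cyclic order as the
edges.

At the gap between two consecutive arcs, the cluster set of $Y$ is connected and
consists of corners of $\mathcal C$ or $\infty$. So $Y$ tends there to the
common corner of the two edges, or to $\infty$. In either case the bounded
holomorphic function $1/(1+\Psi+iu)$ has a constant limit on the gap, by
(\ref{str}). Hence each gap is a single point.

Place a gap at $z=0$ in the upper half-plane. The functions $x$, $y$, $\Psi$ are
positive and harmonic, so $|Y_z|=O((\operatorname{Im}z)^{-2})$ near $0$. By
reflection, $|Y_z|^{1/4}$ extends to a subharmonic function on a punctured disk.
The mean value inequality on disks of radius $|z|/2$ gives
\begin{equation}\label{grow}
|Y_z|=O(|z|^{-2}).
\end{equation}
Let $X$ be the conjugate surface, with third coordinate $\Psi$. There are three
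kinds of gap.

(i) Both edges are vertical, over $V_{j-1}$ and $V_j$. Then $X$ extends by
reflection in the plane $\Psi=0$ to the punctured disk. The form $\partial X$
has a pole of order at most two, and its residue is a nonzero real multiple of
$V_j-V_{j-1}$. A real residue is not a null vector, so the pole is double. This
is a catenoid end.

(ii) One edge is vertical and the other lies over a leg. Put $m=n$ and $f=y$ if
the leg is $\Gamma_x$, and $m=2$ and $f=x$ if it is $\Gamma_y$. Because vertical
edges are traversed downward, the two edges make the angle $\pi/m$. Here they
are directed away from the corner, or toward infinity if there is no corner.

The function $f$ is constant on each edge, so $f_z$ is meromorphic at $0$. Let
$\zeta$ be a complex coordinate on the plane spanned by the two edge directions.
Then
\[ f_z^2+\zeta_z\,(\bar\zeta)_z=0 . \]
On a circuit of $0$, the two factors $\zeta_z$ and $(\bar\zeta)_z$ are
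multiplied by $e^{\pm2\pi i/m}$. By (\ref{grow}), they have non-integer orders
$\gamma_1\le\gamma_2$ at $0$, both greater than $-2$.

At a corner, $f>0$ vanishes on the real axis, so $f_z(0)\ne0$ and
$\gamma_1+\gamma_2=0$. Since $Y$ is bounded, $\gamma_1=-1+\beta$ with
$0<\beta<1$. At infinity, $f$ has different values on the two edges, so $f_z$
has a pole. Since $\gamma_1+\gamma_2>-4$, the pole is simple. Then
$\gamma_1+\gamma_2=-2$, and $\gamma_1=-1-\beta$ with $0<\beta<1$. In both cases
the leading term of $\zeta$ shows that the edges make the angle $\beta\pi$. So
$\beta=1/m$.

In the coordinate $z^{1/m}$, the $2m$ reflected copies of $X$ therefore form a
regular point in the first case. In the second case $\partial X$ has a double
pole with nonzero residue, and they form a catenoid end.

(iii) The gap lies over $O$, and $O\notin Q$. By Step 1 this is a regular point,
where the edges meet at a right angle. We put $m=2$.

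\medskip\noindent{\em Step 5: The positions of the jumps.}
Consider the configurations $Q$ made of $\lfloor a/2\rfloor$ movable points on
$\Gamma_x$ and $b$ movable points on $\Gamma_y$, together with the fixed point
$O$ if $a$ is odd. Points may coincide, and may lie at $O$ or at the tips. By
the hypotheses on $a$ and $b$, movable points occur only on finite legs. So
these configurations form a compact space.

\smallskip
Claim 2: $F$ is lower semicontinuous on this space.
\smallskip

Let $Q_k\to Q$, and put $u=u_Q$ and $\Xi_k=\min(\Psi_u,\dist(\cdot,Q_k))$. Then
$\Xi_k$ vanishes on $Q\cup Q_k$. The sets $Z_k=\{\Xi_k\ne\Psi_u\}$ lie in the
tame set of (b). So (\ref{low}) gives
\[ F(Q_k)\ge F(Q)-2\int_{Z_k}W_u . \]
Since $|\nabla\Psi_u|<1$ in $\Omega$, we have $\Psi_u(p)<\dist(p,Q)$ for every
$p\in\Omega$. Thus $p\notin Z_k$ for large $k$, and the integral tends to $0$ by
dominated convergence. This proves Claim 2.

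Let $Q$ minimize $F$, and let $u=u_Q$. No movable point lies at a tip or
coincides with another point. Otherwise we could move it to a new point of its
leg, and (\ref{strict}) would lower $F$.

Let $q$ be a movable point, and let $e$ be $e_x$ or $e_y$ according to its leg.
Let $I_q$ be the vertical edge over $q$, with inner conormal $\upsilon$. Take a
cutoff $0\le\chi(x,y)\le1$, equal to $1$ near $q$ and supported within a small
distance $\delta$ of $q$. Displace $\Sigma$ by $t\chi e$. For small $|t|$ the
result is still a graph.

If $q\ne O$, it is the graph of an admissible function whose jump has moved
along the leg. By (\ref{loc}) and the first variation formula, minimality gives
\begin{equation}\label{per}
\int_{I_q}e\cdot\upsilon\,ds=0 .
\end{equation}

Suppose $q=O$, and take $t>0$. The displacement pushes part of the edge over the
other leg into $\Omega\times\R$. We fill in the planar region that it sweeps
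out, which is a graph of the form $sx+\hbox{const}$. This gives an admissible
function whose jump has moved from $O$ into the leg of $q$. The derivative of
its area at $t=0$ is
\[ -\int_{I_O}e\cdot\upsilon\,ds+O(\delta). \]
Along $I_O$ the conormal is horizontal, and by Hopf's lemma its $x$ and $y$
components are positive. So the derivative is negative for small $\delta$, which
contradicts minimality.

Thus the movable points are distinct interior points of their legs, and
(\ref{per}) holds at each of them.

\medskip\noindent{\em Step 6: The complete surface.}
By Claim 1, the curves of $X$ that correspond to vertical edges all lie in the
plane $\Psi=0$. The curves that correspond to edges over $\Gamma_x$ lie in planes
perpendicular to $e_x$. By (\ref{per}), the displacement of $X$ between two
consecutive ones is perpendicular to $e_x$, so these planes coincide. The same
holds for $\Gamma_y$.

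We now have three planes, with normals $(0,0,1)$, $e_x$ and $e_y$. They are
congruent to $P_1$, $P_2$ and $P_0$. Glue $4n$ copies of the closed disk,
indexed by $G$, along their arcs according to these reflections. The result is a
closed connected orientable surface $\bar M$. By Step 4, $X$ extends to a
symmetric unbranched immersion of $\bar M$ minus finitely many points, with
catenoid ends.

There are $a+1$ gaps between a $P_1$-curve and a $P_2$-curve. Each gives two
points of $\bar M$ fixed by $\rho$, and no other point is fixed by a nontrivial
power of $\rho$. There are $2b+2$ gaps adjacent to a $P_0$-curve, each with
$m=2$. So the Euler characteristic of $\bar M$ is
\[ 4n\Bigl(1-\frac{a+1}2\Bigl(1-\frac1n\Bigr)-\frac{2b+2}4\Bigr)
=2-2\bigl(a(n-1)+bn\bigr). \]

The end belonging to the $j$-th half-strip is made of $2n$ copies if
$\theta_j=\pi/2$, of $4$ copies if $\theta_j=0$, and of $2$ copies otherwise.
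Each copy contributes $\pm(V_j-V_{j-1})$ to the flux along the axis of the end,
with the same sign for all $j$. By the choice of $l_j$, the weight vector is
$w_j(\cos\theta_j,0,\sin\theta_j)$ for a suitable choice of the congruence
above. The end and this vector have the same stabilizer in $G$, so each vector
of the orbit occurs once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} {\sf (genera of the prismoids)}]
Existence is Theorem \ref{T1}. Since $n-1$ and $n$ are coprime, every
$g\ge(n-1)(n-2)$ has the form $a(n-1)+bn$. For the converse we may thus assume
$n\ge3$.

At a fixed point of $\rho$, the tangent plane or limiting tangent plane is
horizontal, and $\rho$ rotates it. So $\rho$ preserves the orientation of
$\bar M$. The reflection in $P_0$ permutes the fixed points of $\rho$. If it
fixed one of them, its differential there would be the identity. It would then
act trivially on $\bar M$, and the surface would lie in $P_0$. Hence $\rho$ has
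$2a+2$ fixed points for some $a\ge0$. Let $b$ be the genus of
$\bar M/\langle\rho\rangle$. The Riemann--Hurwitz formula gives
$2g-2=n(2b-2)+(2a+2)(n-1)$, that is, $g=a(n-1)+bn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} {\sf (ends in the mirrors)}]
Write $\mathcal F=\{w_j\nu_j\}$ with $w_j>0$ and $\nu_j\in S^2$. For a placement
$(q_j)$ we take $U_j=t_j\hat\nu_j$, where $t_j>0$ is constant on orbits. These
data are $G$-invariant. By Theorem \ref{KUY}, we must solve
\begin{equation}\label{eqs}
t_j\sum_{k\ne j}B_{jk}t_k=w_j,\qquad R_j:=t_j\sum_{k\ne j}A_{jk}t_k=0,
\end{equation}
and show that $\psi$ has no zero.

\medskip\noindent{\em Step 1: The weights.}
As in matrix scaling \cite{MaOl}, minimize
\[ \frac12\sum_{j\ne k}B_{jk}t_jt_k-\sum_jw_j\log t_j \]
over invariant positive $t$. By Lemma \ref{pos}, this is a strictly convex and
proper function of the numbers $\log t_j$. Its unique minimizer solves the first
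equations of (\ref{eqs}) and depends continuously on the placement. If
$k\in\cO$, then
\begin{equation}\label{tt}
t_jt_kB_{j\cO}\le w_j .
\end{equation}
Taking $k=j$ shows that the $t_j$ are bounded independently of the placement.

\medskip\noindent{\em Step 2: The periods.}
If $q_j$ is a corner of $\Delta$, then $R_j=0$, because a rotation about this
corner multiplies the sum by a nontrivial root of unity. If $q_j$ is interior to
a side, rotate that side into the real axis and take $\hat q_j$ real. Then $R_j$
is real, by the reflection in this side. It changes sign when the direction of
the axis is reversed, so we regard it as a vector tangent to the side.

Use arc length as a coordinate on each side. The points on a side divide it into
intervals. Let $K_\epsilon$ be the convex polytope of placements for which all
these intervals have length at least $\epsilon$. As in \cite{HaSt}, apply
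Brouwer's theorem to $q\mapsto q+R(q)$ followed by the nearest point projection
to $K_\epsilon$. We obtain a placement with $R\cdot(q'-q)\le0$ for all
$q'\in K_\epsilon$. Thus
\begin{equation}\label{gap}
\hbox{no $R_j$ points from $q_j$ into an interval longer than $\epsilon$.}
\end{equation}
If all intervals are longer than $\epsilon$, then $R=0$. Suppose this fails for
a sequence $\epsilon\to0$. Pass to a subsequence along which all the $q_j$ and
$t_j$ converge. There are two cases.

Suppose first that some point interior to a side tends to a corner. Rotate this
corner to $0$, and let $m\in\{2,n\}$ be the order of the rotations about it.
Among the points tending to $0$, we may assume that $q_j$ is always the farthest
from $0$ and lies on the positive real axis. Its coordinate $q$ tends to $0$,
while the coordinate $p$ of $\nu_j$ is fixed in $(0,1)$. We compare the
contributions of the points tending to $0$ to $\sum_kA_{jk}$ and $\sum_kB_{jk}$,
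one rotation orbit at a time. By (\ref{AB}) and (\ref{sum}), up to the common
factor $\kappa$, they are
\[
\begin{array}{lcc}
&A&B\\[3pt]
\hbox{an end at $0$:}&1/q&p/q\\[5pt]
\hbox{the images of $q_j$:}&\dfrac{(m-1)(1-p^2)}{2q}&\dfrac{(m-1)p}{q}\\[11pt]
\hbox{any other orbit:}&m\,\dfrac{q^{m-1}+pp'q'^{\,m-1}}{q^m-q'^{\,m}}&
m\,\dfrac{pq^{m-1}-p'q'^{\,m-1}}{q^m-q'^{\,m}}
\end{array}
\]
In the last line the entries are real, $|q'|\le q$, $|p'|<1$, and the
denominator is positive. So in each line the first entry is at least $(1-p)/2$
times the second. The middle line and (\ref{tt}) show that $t_j\to0$. Hence the
points not tending to $0$ contribute $o(1)$ to both expressions in (\ref{eqs}),
and
\[ R_j\ge\tfrac12(1-p)w_j-o(1). \]
So $R_j$ points away from the corner, into an interval whose length does not tend
to $0$. This contradicts (\ref{gap}).

Otherwise, two or more points tend to the same interior point of a side. Let
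$q_i$ and $q_j$ be the two extreme ones. Then $B_{ij}\to+\infty$, while the other
terms of the orbit sum stay bounded. So $t_it_j\to0$ by (\ref{tt}), and we may
assume $t_j\to0$. Place the side in $[0,1]$, with $q_j$ on the right. For every
other $q_k$ with the same limit, (\ref{AB}) gives $A_{jk}\ge B_{jk}>0$. Hence
$R_j\ge w_j-o(1)$, which again contradicts (\ref{gap}). So (\ref{eqs}) has a
solution.

\medskip\noindent{\em Step 3: There are no branch points.}
Suppose that $\psi$ vanishes at $z_0\in\Delta$. It then vanishes on the orbit of
$z_0$. If $z_0$ is a corner, add its orbit to the points $\nu_j$. Lemma
\ref{pos} then gives $[\hat z_0,\psi(\hat z_0)]>0$, a contradiction.

Otherwise, put $\tau=z^n+z^{-n}$ and
\[ f=\frac1{\tau-\tau(z_0)}+\frac1{\tau-\overline{\tau(z_0)}} . \]
This nonconstant rational function has only simple poles, and they lie on the
orbit of $z_0$. On the mirror circles it is real and $G$-invariant. By
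(\ref{mult}), $[U_j,C_j']=f(q_j)[U_j,C_j]$, that is,
\[ \sum_{k\ne j}B_{jk}t_k\bigl(f(q_k)-f(q_j)\bigr)=0 . \]
Choose $j$ with $f(q_j)$ largest, and sum one orbit at a time. By Lemma
\ref{pos}, all the $f(q_k)$ equal one constant $c$. Then $f\psi$ and $c\psi$ have
the same coefficients in (\ref{psi}). So $f\equiv c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} {\sf (classification)}]
Let $X$ be a symmetric surface of genus zero. A finite group of conformal and
anticonformal maps of the sphere is conjugate to a subgroup of $O(3)$. By Lemma
\ref{refl}, the three generators of $G$ then act as reflections in planes that
make the same angles as $P_0$, $P_1$ and $P_2$. So the action is conjugate to
the standard one.

Conversely, let $E$ be a nonempty finite invariant set. It has at least two
points. Lemma \ref{eig} gives a surface $X$ on $S^2\setminus E$ and a
homomorphism $\gamma\mapsto\gamma'$ from $G$ to the isometries of $\R^3$. By
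Lemma \ref{refl}, the generators go to reflections in three planes congruent to
$P_0$, $P_1$ and $P_2$. After an isometry of $\R^3$ we have $\gamma'=\gamma$, and
$X$ is symmetric.
\end{proof}

\section{Open problems}

Our results leave the following cases undecided.
\begin{enumerate}
\item Layered prismoids with vertical ends and $a\ge2$, or with horizontal ends
and $b\ge1$. The jumps would have to lie on an infinite leg, where the
compactness in Step 5 is lost. There may be a real obstruction: Berglund and
Rossman \cite[Theorem 3.2]{BeRo} exclude a symmetric $n$-oid with one handle on
each ray toward an end.
\item Symmetric prismoids that are not axial. For $n=3$, the only genus not
settled by Theorem \ref{T2} is $1$.
\end{enumerate}

The broader problem is a symmetric form of the conjecture of Kusner stated in
\cite{Ro}. We have answered it only for vectors in the mirrors.

\begin{question}
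Is every nonempty finite $G$-invariant set of nonzero vectors with distinct
directions the set of weight vectors of a symmetric surface of genus zero?
\end{question}

\end{document}
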